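# The oracle property in an additive model with a link function: a sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of one component of a nonparametric additive model with a known link function when the other components are rough. Suppose that the component of interest has two derivatives. We construct an estimator that converges at the rate $n^{-2/5}$ and has the oracle normal limit whenever the other components are Hölder continuous of some order $s>1/6$. This holds for any fixed number of covariates with an unknown Lipschitz density. For every smooth increasing link that is neither affine nor exponential, including logit and probit, no estimator has the oracle property uniformly when $s\le 1/6$. The minimax rate is then $n^{-4s/(4s+1)}$. If the component of interest has smoothness $\beta>1$, the threshold is $\beta/(4\beta+4)$.

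## 1. Introduction

Consider an i.i.d. sample of size $n$ from the model

$$Y=F[\mu+m_1(X^1)+\cdots+m_d(X^d)]+U,\qquad \mathbf E(U|X)=0,\tag{1.1}$$

where $d\ge2$ is fixed, $F$ is known, and $\mu,m_1,\dots,m_d$ are unknown. The target is $m_1$. Horowitz and Mammen (2004), hereafter HM, proved that if all components have two continuous derivatives, then $m_1$ can be estimated with the rate $n^{-2/5}$ and with the limit distribution that would be available if the other components were known. This is the oracle property. We determine how much smoothness of $m_2,\dots,m_d$ it requires.

Let $m_1$ have Hölder smoothness $\beta>1$, let the other components have Hölder smoothness $s\in(0,1]$, and put

$$s_*=\frac{\beta}{4\beta+4},\qquad r_n=n^{-\beta/(2\beta+1)}.$$

If $F''/F'$ is not constant, we show that the oracle property can be attained uniformly over the model if and only if $s>s_*$. We also show that the pointwise minimax rate is $\max\{r_n,n^{-4s/(4s+1)}\}$. In the setting of HM, $\beta=2$ and $s_*=1/6$.

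Later estimators for (1.1) with the oracle property include smooth backfitting [Yu, Park and Mammen (2008)] and spline-backfitted kernel smoothing [Liu, Yang and Härdle (2013)]. Horowitz and Mammen (2011) allow $F$ to be unknown. To our knowledge, the existing oracle results for a nonlinear link all need nuisance components that are at least Lipschitz. A first-order bias correction would not reach the threshold. It leaves a remainder of the order of the squared nuisance error, $n^{-2s/(2s+1)}$, which is $o(n^{-2/5})$ only if $s>1/3$.

Rough nuisance components have been studied for the identity link by Wahl (2014), van de Geer and Muro (2015) and Gregory, Mammen and Wahl (2021). The closest result is Wahl's. He obtains oracle $L_2$ risk bounds when $s>\beta/(2\beta+1)$, and shows that smoothness of the design can almost remove this restriction. With a nonlinear link, our lower bound holds even for a known uniform design. The recent results of Ferrere, Gamboa and Loubes (2026), Jirak, Meister and Rohde (2026) and Kim and Choi (2026) also concern the identity link. Bonvini and Kennedy (2022) and Kennedy, Balakrishnan, Robins and Wasserman (2024) find related thresholds for treatment effect curves. Those depend on the dimension of the covariates, whereas $s_*$ does not.

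Several of our ideas come from earlier work.

- Quadratic and cubic corrections of a pilot estimator, and the rate $n^{-4s/(4s+1)}$, come from the theory of integral functionals [Bickel and Ritov (1988), Birgé and Massart (1995), Kerkyacharian and Picard (1996), Robins et al. (2008), Tchetgen et al. (2008)].
- Using a separate subsample for each factor of a correction follows Newey and Robins (2018) and Koltchinskii and Li (2023).
- Projecting under an estimated density follows Mammen, Linton and Nielsen (1999). Resmoothing an undersmoothed estimate follows Horowitz, Klemelä and Mammen (2006).
- The lower bound combines two known phenomena. An omitted covariate distorts the coefficients unless the link is linear or exponential [Gail, Wieand and Piantadosi (1984)], and a rough mean can imitate noise [Wang, Brown, Cai and Levine (2008)].

The main new difficulty is to carry out the corrections through the additive projection when the $d$-dimensional design density cannot be estimated accurately.

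Section 2 defines the estimator, Section 3 states the results, and Section 4 concludes. Section 5 contains the proofs. Observations carry subscripts and coordinates carry superscripts.

## 2. Informal description of the estimator

Let $X$ have support $[0,1]^d$ and density $f$. Normalize $\int m_j=0$, and put $\eta(x)=\mu+\sum_jm_j(x^j)$. Integrals and the norms $\|\cdot\|_p$ refer to Lebesgue measure. Let $\mathcal A$ be the space of functions $v(x)=v_0+\sum_jv_j(x^j)$ with $v_j\in L_2[0,1]$ and $\int v_j=0$. We also write $[v]_1$ for $v_1$.

We use four powers of two, $J\le\kappa_0\le\kappa_3\le\kappa_2$. The *$\kappa$-grid* divides the first axis into $J$ equal bins and each other axis into $\kappa$ equal bins. Let $P_\kappa$ average a function over the cells of this grid, and put $\mathcal A_\kappa=P_\kappa\mathcal A$.

Let $B$ be a known bound for $|\mu|$ and the $\|m_j\|_\infty$, and let $\omega$ be a positive weight function. The choice $\omega=(F')^2$ corresponds to the least squares criterion of HM. To simplify notation let $n=6N$, and divide the sample into folds $S_1,\dots,S_6$ of size $N$.

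**Step 1: pilot.** Let $\check\eta$ minimize $\sum_{i\in S_4}\{Y_i-F[v(X_i)]\}^2$ over

$$\mathcal G=\{v\in\mathcal A_{\kappa_0}:|v_0|\le B,\ \|v_j\|_\infty\le B\text{ for all }j\}.$$

Put $\check\eta_{-j}=\check\eta-\check\eta_j$. On each bin $I$ of axis $j$ of the $\kappa_0$-grid, let $\tilde m_j$ equal a value $t\in[-B,B]$ that minimizes

$$\Big|\sum_{i\in S_5:\,X_i^j\in I}\{Y_i-F[t+\check\eta_{-j}(X_i)]\}\Big|.$$

The pilot is $\tilde\eta=\check\eta_0+\sum_j\tilde m_j$.

**Step 2: projection.** Let $\hat f$ be the histogram of $\{X_i:i\in S_6\}$ on the $J$-grid, whose cells are cubes. Define

$$W=\omega(\tilde\eta),\qquad q=W\hat f,\qquad\langle g,g'\rangle=\int gg'q.$$

Let $\Pi$ be the projection onto $\mathcal A$ for this inner product. If the inner product is degenerate on $\mathcal A$, set the estimator to zero. The histogram need not be consistent.

**Step 3: bias correction.** Put

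$$R_i=\frac{Y_i-F[\tilde\eta(X_i)]}{F'[\tilde\eta(X_i)]},\qquad\rho=\frac{F(\eta)-F(\tilde\eta)}{F'(\tilde\eta)},\qquad a_2=\frac{F''(\tilde\eta)}{2F'(\tilde\eta)},\qquad a_3=\frac{F'''(\tilde\eta)}{6F'(\tilde\eta)}.$$

With $\Delta=\eta-\tilde\eta$, we have $\rho\approx\Delta+a_2\Delta^2+a_3\Delta^3$. Projecting and inverting this relation gives $\Delta\approx u-T_2(u,u)+T_3(u,u,u)$, where $u=\Pi\rho$ and

$$T_2(v,v')=\Pi(a_2vv'),\qquad T_3(v,v',v'')=2\Pi[a_2v\,\Pi(a_2v'v'')]-\Pi(a_3vv'v'').$$

For $r=1,2,3$, estimate $u$ by the solution $\hat u^{(r)}_\kappa\in\mathcal A_\kappa$ of

$$\langle\hat u^{(r)}_\kappa,v\rangle=N^{-1}\sum_{i\in S_r}W(X_i)R_iv(X_i)\qquad\text{for all }v\in\mathcal A_\kappa.\tag{2.1}$$

Then define

$$\bar\eta=\tilde\eta+\hat u^{(1)}_{\kappa_0}-T_2\big(\hat u^{(1)}_{\kappa_2},\hat u^{(2)}_{\kappa_2}\big)+T_3\big(\hat u^{(1)}_{\kappa_3},\hat u^{(2)}_{\kappa_3},\hat u^{(3)}_{\kappa_3}\big).\tag{2.2}$$

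Let $\bar m_1$ be the average of $[\bar\eta]_1$ over the six cyclic relabelings of the folds. It is constant on each of the $J$ bins of the first axis.

**Step 4: smoothing.** Let $K$ be a kernel and $h$ a bandwidth. Put $\nu=\lceil\beta\rceil-1$, $\pi(t)=(1,t,\dots,t^\nu)'$, and $M_x=\int_{\{t:\,0\le x+ht\le1\}}\pi(t)\pi(t)'K(t)\,dt$. The local polynomial kernel is

$$L_h(x,v)=h^{-1}K(t)\,\pi(0)'M_x^{-1}\pi(t),\qquad t=(v-x)/h.$$

The estimator is

$$\hat m_1(x)=\int_0^1L_h(x,v)\bar m_1(v)\,dv.$$

The threshold can be read from the quadratic term in (2.2). That term has bias of order $\kappa_2^{-2s}$ and standard deviation of order $\kappa_2^{1/2}/n$. Both can be made $o(n^{-2/5})$ exactly when $s>1/6$, and this requires more bins than observations.

## 3. Main results

### 3.1. Assumptions

Fix constants $B>0$, $C_0\ge1$, $\beta>1$ and $s\in(0,1]$. Put $\mathcal I=[-(d+1)B,(d+1)B]$.

**Assumption A1.** The observations are i.i.d. and satisfy (1.1).

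**Assumption A2.** (i) $C_0^{-1}\le f\le C_0$ on $[0,1]^d$, and $f$ is Lipschitz with constant $C_0$. (ii) $\operatorname{Var}(U|X)\ge C_0^{-1}$, and $\mathbf E(|U|^k|X)\le k!\,C_0^k$ for all $k\ge2$.

**Assumption A3.** (i) $|\mu|\le B$ and $\|m_j\|_\infty\le B$ for all $j$. (ii) The first $\nu$ derivatives of $m_1$ are bounded by $B$, and $|m_1^{(\nu)}(t)-m_1^{(\nu)}(t')|\le B|t-t'|^{\beta-\nu}$. (iii) For $j\ge2$, $|m_j(t)-m_j(t')|\le B|t-t'|^s$.

**Assumption A4.** On $\mathcal I$, $F$ has four continuous derivatives, $F'>0$, and $\omega$ is positive and Lipschitz.

**Assumption A5.** $K$ is a symmetric Lipschitz probability density on $\mathbb R$ that vanishes outside $[-1,1]$, and $h=C_hn^{-1/(2\beta+1)}$ for a constant $C_h>0$.

**Assumption A6.** For some $\sigma\in(0,1/4)$ with $\sigma\le s$,

$$J\asymp(n/\log n)^{1/3},\qquad\kappa_0\asymp n^{1/(2\sigma+1)},\qquad\kappa_3\asymp n^{3/(8\sigma+2)},$$

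and either (i) $\kappa_2\asymp n^{2/(4\sigma+1)}$ or (ii) $\kappa_2\asymp n^{2/(4\sigma+1)}/(\log n)^2$.

Let $\mathcal P(\beta,s)$ be the set of distributions that satisfy A1–A3. **All $O_p$ and $o_p$ statements are uniform over $\mathcal P(\beta,s)$.**

Assumption A3(iii) replaces HM's two derivatives of the nuisance components, and A2(i) replaces their two derivatives of $f$. Three technical conditions are stronger than theirs: the moment bound is conditional on $X$, the kernel is Lipschitz, and $F$ has four derivatives. The last is relaxed in the remark after Theorem 3.

### 3.2. Theorems

Write $\tilde x=(x^2,\dots,x^d)$, and define

$$\alpha=\frac{4\sigma}{4\sigma+1},\qquad\psi=\frac{\omega(\eta)}{F'(\eta)},\qquad D(v)=\int\omega[\eta(v,\tilde x)]f(v,\tilde x)\,d\tilde x.$$

For a bin $I$ of the first axis, put $D_I=\int_ID$ and define $\xi_I$ by

$$\bar m_1(I)=J\int_Im_1+\frac1{nD_I}\sum_{i=1}^n1\{X_i^1\in I\}\psi(X_i)U_i+\xi_I.\tag{3.1}$$

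The first theorem shows that $\bar m_1$ is close to an oracle regressogram.

**Theorem 1.** *Under A1–A4 and A6:*

(a) $\max_I|\xi_I|=O_p\big(\kappa_2^{-2s}+(\kappa_2\log n)^{1/2}/n\big)+o_p(n^{-\alpha})$.

(b) *For nonrandom weights with $\sum_I|\ell_I|=O(1)$,* $\ \sum_I\ell_I\xi_I=O_p\big(\kappa_2^{-2s}+\kappa_2^{1/2}/n\big)+o_p(n^{-\alpha})$.

Next define

$$b_n(x)=\int L_h(x,v)m_1(v)\,dv-m_1(x),\qquad Z_n(x)=\frac1{nD(x)}\sum_{i=1}^nL_h(x,X_i^1)\psi(X_i)U_i,$$

and $V_n(x)=\operatorname{Var}Z_n(x)$. The sum $b_n+Z_n$ is the usual first-order expansion of the error of the local polynomial estimator that knows $\mu,m_2,\dots,m_d$ [compare Fan, Heckman and Wand (1995)]. We say that an estimator $\hat m$ has the *uniform oracle property at $x$* over a class of distributions if

$$\sup_{\mathbf P}\sup_z\Big|\mathbf P\Big\{\frac{\hat m-m_1(x)-b_n(x)}{V_n(x)^{1/2}}\le z\Big\}-\Phi(z)\Big|\to0,\tag{3.2}$$

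where $\Phi$ is the standard normal distribution function.

**Theorem 2.** *Let $s>s_*$. Assume A1–A5, and A6(ii) with $\sigma=s_*$. Then:*

(a) $\sup_{x\in[0,1]}|\hat m_1(x)-m_1(x)-b_n(x)-Z_n(x)|=o_p(r_n)$, *and* $\|\hat m_1-m_1\|_\infty=O_p[r_n(\log n)^{1/2}]$.

(b) *At every $x\in[0,1]$, $\hat m_1(x)$ has the uniform oracle property over $\mathcal P(\beta,s)$, and $\hat m_1(x)-m_1(x)=O_p(r_n)$.*

(c) *Suppose that $m_j$, $j\ne1$, also satisfies A3(ii), and construct $\hat m_j$ by exchanging coordinates $1$ and $j$. Then the standardized errors of $\hat m_1(x^1)$ and $\hat m_j(x^j)$ are asymptotically independent standard normal.*

The estimator in Theorem 2 does not depend on $s$. To compare with HM, take $\beta=2$ and $x\in(0,1)$. Suppose that $m_1''$ and $S(v)=\int\psi(v,\tilde x)^2\operatorname{Var}(U|v,\tilde x)f(v,\tilde x)\,d\tilde x$ are continuous at $x$. Then for every $s>1/6$, part (b) gives

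$$n^{2/5}[\hat m_1(x)-m_1(x)]\xrightarrow{d}N\Big(\tfrac12C_h^2m_1''(x)\int t^2K(t)\,dt,\ \ \frac{S(x)\int K^2}{C_hD(x)^2}\Big).$$

If $\operatorname{Var}(U|X)=V[F(\eta(X))]$ for a known $V$, the choice $\omega=(F')^2/V(F)$ gives the variance of the oracle local quasi-likelihood estimator.

**Theorem 3.** *Let $s\le s_*$. Assume A1–A5, and A6(i) with $\sigma=s$. Then $\hat m_1(x)-m_1(x)=O_p(n^{-4s/(4s+1)})$ for every $x\in[0,1]$.*

**Remark.** Suppose that, as in HM, $F''$ is only Lipschitz, and omit $T_3$ from (2.2). The only change in the proof of Theorem 1 is that $\varepsilon^4$ in Lemma 4 becomes $\varepsilon^3$, where $\varepsilon=(\log n)^{1/2}n^{-\sigma/(2\sigma+1)}$. If $\sigma\in(2/11,1/4)$, then $\varepsilon^3=o(n^{-2/5})$ and $\alpha>2/5$. So for $\beta=2$ the conclusions of Theorem 2 hold for every $s>2/11$, with any such $\sigma\le s$.

### 3.3. Lower bounds

Fix $y_-<\min_{\mathcal I}F$ and $y_+>\max_{\mathcal I}F$. Let $\mathcal Q(\beta,s)$ be the set of distributions that satisfy A1 and A3, with $X$ uniform and $Y\in\{y_-,y_+\}$. Take $C_0$ large enough that $\mathcal Q(\beta,s)\subset\mathcal P(\beta,s)$. For logit and probit we can take $y_-=0$ and $y_+=1$, which gives the ordinary binary response model.

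**Theorem 4.** *Assume A4 and A5. Suppose that $F$ has $\lceil\beta\rceil$ continuous derivatives and that $F''/F'$ is not constant on $(-B,B)$. Fix $x\in[0,1]$.*

(a) *For each $s\in(0,1]$ there is a $c>0$ such that*

$$\liminf_{n\to\infty}\ \inf_{\hat m}\ \sup_{\mathbf P\in\mathcal Q(\beta,s)}\mathbf P\big\{|\hat m-m_1(x)|\ge c\max(r_n,n^{-4s/(4s+1)})\big\}\ge\tfrac14.$$

(b) *If $s\le s_*$, no estimator has the uniform oracle property at $x$ over $\mathcal Q(\beta,s)$.*

The ratio $F''/F'$ is constant only for affine links and links of the form $c_1+c_2e^{c_3t}$. For all other links covered by Theorem 4, Theorems 2–4 determine both the minimax rate in probability and the exact range of the oracle property. At $s=s_*$ the oracle rate is attainable, but the oracle distribution is not.

## 4. Conclusions

With a nonlinear link, a rough nuisance component acts like unobserved heterogeneity and distorts the component of interest. The distortion is quadratic in the amplitude of the roughness. It can be removed to oracle accuracy precisely when $s>\beta/(4\beta+4)$, for any fixed $d$.

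The upper bounds also hold for affine and exponential links, but we do not claim that they are sharp there. Below the threshold, our estimator uses the value of $s$. The results are asymptotic, and we have not studied finite-sample performance or the cost of computation.

## 5. Proofs of theorems

The letters $c,C$ denote positive constants that do not depend on $n$ or on the distribution in $\mathcal P(\beta,s)$. "With high probability" means with probability tending to one uniformly over this class.

### 5.1. Theorem 1

Put $\tau=1/J$, $\varepsilon=(\log n)^{1/2}n^{-\sigma/(2\sigma+1)}$ and $\gamma_\kappa=1+\kappa/n$. Then $(J\log n/n)^{1/2}\asymp\tau\le C\varepsilon$ and $\kappa_0\log n/n\asymp\varepsilon^2$. We will use the fact that each of

$$\varepsilon^4,\quad\tau\varepsilon,\quad\varepsilon\kappa_3^{-2\sigma},\quad\gamma_{\kappa_3}\Big(\frac{\log n}n\Big)^{1/2},\quad\frac{\gamma_{\kappa_3}^2(\log n)^3}n,\quad\frac{\kappa_2(\log n)^2}{n^2}\qquad\text{is }o(n^{-\alpha}).\tag{5.1}$$

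For the first and third terms, use $\sigma/(2\sigma+1)>\sigma/(4\sigma+1)$. For the second, note that $\alpha-\sigma/(2\sigma+1)$ increases on $(0,1/4]$ and equals $1/3$ at $\sigma=1/4$. For the rest, use $\alpha<1/2$, $\kappa_3/n^{3/2}\asymp n^{-3\alpha/2}$ and $\kappa_2/n^2\le Cn^{-2\alpha}$.

Let $\mathbb G$ denote an average over a fold, or over the sample, minus its expectation. Suppose that $\mathbf E(|G|^k|X)\le k!\,C^k$ for $k\ge2$ and that $g$ is a fixed bounded function. Bernstein's inequality gives, with probability at least $1-2e^{-t}$,

$$|\mathbb G[Gg(X)]|\le C\{\|g\|_2(t/n)^{1/2}+\|g\|_\infty t/n\}.\tag{5.2}$$

Taking $t=C\log n$ controls polynomially many functions at once.

**Lemma 1.** *With high probability, $\|\tilde\eta-\eta\|_\infty\le C\varepsilon$.*

*Proof.* The function $\eta^\circ=P_{\kappa_0}\eta$ belongs to $\mathcal G$, and $\|\eta^\circ-\eta\|_\infty\le C\varepsilon$. For $v\in\mathcal G$, put $g_v=F(v)-F(\eta)$. The excess loss $\{Y-F[v(X)]\}^2-U^2$ equals $g_v(g_v-2U)$ and has mean $\int g_v^2f$.

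The set $\mathcal G$ has an $n^{-1}$-net in the supremum norm with at most $\exp(C\kappa_0\log n)$ elements. Apply (5.2) on the net with $t=C\kappa_0\log n$. Passing from the net to $\mathcal G$ costs $O_p(n^{-1})$. Hence, with high probability,

$$|\mathbb G[g_v(g_v-2U)]|\le\tfrac12\int g_v^2f+C\varepsilon^2\qquad\text{for all }v\in\mathcal G.$$

Comparing $\check\eta$ with $\eta^\circ$ and using $F'\ge c$ gives $\|\check\eta-\eta\|_2\le C\varepsilon$. The components are orthogonal under Lebesgue measure, so $|\check\eta_0-\mu|\le C\varepsilon$ and $\|\check\eta_{-j}-(\eta-m_j)\|_2\le C\varepsilon$.

Now condition on $S_4$. Let $I$ be a bin of axis $j$ of length $1/k$, let $t_I=k\int_Im_j$, and put

$$\Psi(t)=\frac kN\sum_{i\in S_5}1\{X_i^j\in I\}\{Y_i-F[t+\check\eta_{-j}(X_i)]\}.$$

Since $f$ is bounded and $\check\eta_{-j}$ does not depend on $x^j$, we have $|\mathbf E\Psi(t_I)|\le C\varepsilon$. By (5.2), with high probability every bin satisfies $|\Psi(t_I)|\le C\varepsilon$ and contains at least $cN/k$ observations. The second property gives $|\Psi(t)-\Psi(t_I)|\ge c|t-t_I|$. A minimizer of $|\Psi|$ is therefore within $C\varepsilon$ of $t_I$. $\square$

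Write $q_j$ and $q_{jl}$ for the one- and two-dimensional marginals of $q$.

**Lemma 2.** *With high probability:*

(a) *All marginals of $q$ of dimension at most three are bounded by $C$, and $q_j\ge c$.*

(b) $c\|v\|_2^2\le\langle v,v\rangle\le C\|v\|_2^2$ *for all $v\in\mathcal A$.*

(c) *For $g=W$ and $g=W\rho$, for every $j$, and for every bin $H$ of axis $j$ of the $\kappa_2$-grid,*

$$|H|^{-1}\Big|\int_{\{x^j\in H\}}g(\hat f-f)\Big|\le C\tau\|g\|_\infty.$$

*Proof.* Because $c\le W\le C$, it suffices to prove (a) and (b) with $\hat f$ in place of $q$. We have $\mathbf E\hat f=P_Jf$, which is bounded above and away from zero. Since $N/J^3\asymp\log n$, (5.2) bounds the three-dimensional marginals of $\hat f$. It also shows that the one- and two-dimensional marginals are uniformly within $C\tau^{1/2}$ of those of $P_Jf$. This proves (a). For $v\in\mathcal A$, the integral $\int v^2\hat f$ involves only these last marginals. So $|\int v^2(\hat f-P_Jf)|\le C\tau^{1/2}\|v\|_2^2$, which proves (b).

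For (c), condition on the pilot and put $\phi=|H|^{-1}1\{x^j\in H\}g$. Then $\int\phi\hat f$ is the average of $(P_J\phi)(X_i)$ over $S_6$. Its mean $\int\phi P_Jf$ is within $C\tau\|g\|_\infty$ of $\int\phi f$. Also $|P_J\phi|\le J\|g\|_\infty1\{x^j\in I\}$, where $I$ is the interval of length $1/J$ of the $J$-grid that contains $H$. Now apply (5.2). $\square$

For the rest of this subsection, condition on $S_4,S_5,S_6$ and assume the conclusions of Lemmas 1 and 2. In particular, $\|\Delta\|_\infty+\|\rho\|_\infty\le C\varepsilon$, and (5.2) applies with $G=WR$.

Let $g_1,\dots,g_d$ be bounded functions on $[0,1]$ with a common integral $g_0$. They define the linear functional $v\mapsto g_0v_0+\sum_j\int g_jv_j$ on $\mathcal A$. We call the $g_j$ its *marginals*. Its *representer* is the $\chi\in\mathcal A$ for which the functional equals $\langle\chi,\cdot\rangle$.

**Lemma 3.** *The representer satisfies*

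$$\chi(x)=\sum_j\frac{g_j(x^j)}{q_j(x^j)}+\chi'(x),\qquad\|\chi'\|_\infty\le C\sum_j\|g_j\|_1.$$

*Proof.* Put $A=\sum_j\|g_j\|_1$. If $v$ depends only on $x^j$, then

$$|\langle\chi',v\rangle|=\Big|\sum_{l\ne j}\iint\frac{g_l(x^l)}{q_l(x^l)}\,v(x^j)\,q_{jl}\Big|\le CA\|v\|_1.$$

Apply this to each component of $\chi'$ and use Lemma 2(b). This gives $\|\chi'\|_2\le CA$. For $v$ as above, boundedness of the $q_{jl}$ now yields

$$\Big|\int\chi'_jvq_j\Big|\le|\langle\chi',v\rangle|+|\langle\chi'-\chi'_j,v\rangle|\le CA\|v\|_1.$$

Hence $\|\chi_j'\|_\infty\le CA$ for each $j$. $\square$

To work uniformly in $x^1$, define $|g|_\infty=\|g\|_\infty$ and

$$|g|_p=\operatorname*{ess\,sup}_{x^1}\Big\{\int|g(x^1,\tilde x)|^pq(x^1,\tilde x)\,d\tilde x\Big\}^{1/p},\qquad p=1,2.$$

These norms satisfy Hölder's inequality. We record four facts.

**(F1)** If $v\in\mathcal A$ and $v_1=0$, then $|v|_p\le C\|v\|_p$ for $p=1,2$. This holds because the $q_{1j}$ are bounded.

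**(F2)** $|\Pi g|_p\le C|g|_p$ for $p=1,2,\infty$, and $\|[\Pi g]_1\|_\infty\le C|g|_1$. Indeed, $\Pi g$ represents the functional with marginals $g_j=\int gq\,dx^{-j}$. These satisfy $\|g_1\|_\infty\le|g|_1$ and $\|g_j\|_p\le C|g|_p$. Apply Lemma 3 and the bound on $q_{1j}$.

**(F3)** For $\kappa\ge\kappa_0$, $P_\kappa$ commutes with $\Pi$ and with multiplication by any function that is constant on the cells of the $\kappa$-grid, such as $a_2$ and $a_3$. Indeed, $q$ is constant on these cells, so $P_\kappa$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and it maps $\mathcal A$ into itself.

**(F4)** For a bin $I$ of the first axis, the functional $v\mapsto J\int_Iv_1$ has a representer $w_I\in\mathcal A_{\kappa_0}$ with $\|w_I-J1\{x^1\in I\}/q_1\|_\infty\le C$. This is Lemma 3 with $g_1=J1_I-1$ and all other $g_j=0$.

Put $u_\kappa=P_\kappa u$. By (F2), $\|u_\kappa\|_\infty\le\|u\|_\infty\le C\varepsilon$.

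**Lemma 4.**

$$\big\|P_{\kappa_0}\{\Delta-u+T_2(u_{\kappa_2},u_{\kappa_2})-T_3(u_{\kappa_3},u_{\kappa_3},u_{\kappa_3})\}\big\|_\infty\le C(\varepsilon^4+\kappa_2^{-2s}+\varepsilon\kappa_3^{-2\sigma}+\tau^2).$$

*Proof.* All remainders here are in the supremum norm. Taylor's theorem, (F2) and $\Pi\Delta=\Delta$ give

$$u=\Delta+\Pi(a_2\Delta^2)+\Pi(a_3\Delta^3)+O(\varepsilon^4).$$

Thus $\Delta=u-T_2(u,u)+O(\varepsilon^3)$. It follows that $\Delta^2=u^2-2uT_2(u,u)+O(\varepsilon^4)$ and $\Delta^3=u^3+O(\varepsilon^4)$. Substitution yields

$$\Delta=u-T_2(u,u)+T_3(u,u,u)+O(\varepsilon^4).$$

For $\kappa\ge\kappa_0$, put $y=u-u_\kappa=\Pi(\rho-P_\kappa\rho)$. The pilot is constant on the cells of the $\kappa$-grid, so A3 and (F2) give $\|y\|_\infty\le C(\kappa^{-s}+\tau)$. Also $\|y\|_\infty\le C\varepsilon$ and $P_\kappa y=0$.

Expand $T_2(u,u)$ and $T_3(u,u,u)$ in $u_\kappa$ and $y$. By (F3), every term with exactly one factor $y$ is annihilated by $P_\kappa$, and hence by $P_{\kappa_0}$. The terms with at least two factors $y$ are $O(\|y\|_\infty^2)$ for $T_2$ and $O(\varepsilon\|y\|_\infty^2)$ for $T_3$. Take $\kappa=\kappa_2$ and $\kappa=\kappa_3$, respectively. $\square$

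Fix $\kappa\in\{\kappa_0,\kappa_3,\kappa_2\}$ and abbreviate $\hat u^{(r)}=\hat u^{(r)}_\kappa$. Define

$$e^{(r)}=\hat u^{(r)}-\mathbf E\hat u^{(r)},\qquad z^{(r)}=e^{(r)}-[e^{(r)}]_1,\qquad v^{(r)}=\hat u^{(r)}-z^{(r)}.$$

**Lemma 5.**

(a) $\|\mathbf E\hat u^{(r)}-u_\kappa\|_\infty\le C\tau\varepsilon$, $\ \|v^{(r)}-u_\kappa\|_\infty=O_p(\tau)$, *and* $\|v^{(r)}\|_\infty=O_p(\varepsilon)$.

(b) $|\hat u^{(r)}|_\infty=O_p(\gamma_\kappa\log n)$, $\ |\hat u^{(r)}|_2=O_p(\gamma_\kappa^{1/2})$, *and* $|\hat u^{(2)}\hat u^{(3)}|_2=O_p(\gamma_\kappa)$.

(c) *Let $\Lambda$ be a linear functional on $\mathcal A_\kappa$ with $|\Lambda(v)|\le A_p|v|_p$ for $p=1,2$. Suppose that $\Lambda,A_1,A_2$ depend only on folds other than $S_r$. Then, with conditional probability at least $1-2e^{-t}$,*

$$|\Lambda(z^{(r)})|\le C\{A_2(t/n)^{1/2}+A_1t/n\}.$$

*Proof.* We drop the index $r$. By (2.1),

$$\langle e,v\rangle=\mathbb G[WRv(X)],\qquad v\in\mathcal A_\kappa.\tag{5.3}$$

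(a) The function $\mathbf E\hat u-u_\kappa$ represents $v\mapsto\int(P_\kappa v)W\rho(f-\hat f)$. By Lemma 2(c), the marginals of this functional are bounded by $C\tau\varepsilon$. Lemma 3 gives the first claim. The value of $[e]_1$ on $I$ is $\mathbb G[WRw_I(X)]$. By (F4), $\|w_I\|_2^2\le CJ$ and $\|w_I\|_\infty\le CJ$. So (5.2) gives $\|[e]_1\|_\infty=O_p(\tau)$, and the other two claims follow.

(b) The function $e$ represents the functional with marginals

$$\zeta_j(t)=\mathbb G\big[WR\,|H|^{-1}1\{X^j\in H\}\big],$$

where $H$ is the bin of axis $j$ that contains $t$. By (5.2), $\|\zeta_1\|_\infty=O_p(\tau)$ and $\|\zeta_j\|_\infty=O_p(\gamma_\kappa\log n)$. Also $\mathbf E\zeta_j(t)^2\le C\kappa/n$ for every $t$. Lemma 3 and part (a) give

$$|\hat u(x)|\le M+C\sum_{j\ge2}|\zeta_j(x^j)|,\qquad M=C\Big(1+\|\zeta_1\|_\infty+\sum_{j\ge2}\|\zeta_j\|_1\Big)=O_p(\gamma_\kappa^{1/2}).$$

The first two claims follow. For the third, multiply these bounds for folds 2 and 3. For $j,l\ge2$, Lemma 2(a) gives

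$$\big|\zeta^{(2)}_j\zeta^{(3)}_l\big|_2^2\le C\int\zeta_j^{(2)}(x^j)^2\,\zeta_l^{(3)}(x^l)^2\,dx.$$

By independence, the right-hand side has expectation at most $C\gamma_\kappa^2$. The terms that contain a factor $M$ are also $O_p(\gamma_\kappa)$.

(c) Put $\tilde\Lambda(v)=\Lambda(P_\kappa v-[P_\kappa v]_1)$ for $v\in\mathcal A$. By (F1), $|\tilde\Lambda(v)|\le CA_p\|v\|_p$. The representer $\chi$ of $\tilde\Lambda$ lies in $\mathcal A_\kappa$. The bound for $p=2$ gives $\|\chi\|_2\le CA_2$. The bound for $p=1$ shows that the marginals of $\tilde\Lambda$ are bounded by $CA_1$, so $\|\chi\|_\infty\le CA_1$ by Lemma 3. Finally, $\Lambda(z)=\langle\chi,e\rangle$. Apply (5.3) and (5.2). $\square$

**Proof of Theorem 1.** Let $\mathcal L$ be a nonrandom set of at most $J$ weight vectors with $\sum_I|\ell_I|\le1$, and put $t=\log(2|\mathcal L|)$. For part (a), $\mathcal L$ consists of the unit vectors. For part (b), it is a singleton. Define $\Lambda_\ell(v)=\sum_I\ell_IJ\int_Iv_1$. All bounds below hold simultaneously for $\ell\in\mathcal L$, by a union bound in (5.2) or Lemma 5(c).

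We have $\Lambda_\ell=\Lambda_\ell P_{\kappa_0}$ and $|\Lambda_\ell(v)|\le2\|v\|_\infty$. By Lemma 4 and (5.1), $\Lambda_\ell(\bar\eta-\eta)$ equals

$$\begin{aligned}&\Lambda_\ell(\hat u^{(1)}_{\kappa_0}-u_{\kappa_0})-\Lambda_\ell\{T_2(\hat u^{(1)}_{\kappa_2},\hat u^{(2)}_{\kappa_2})-T_2(u_{\kappa_2},u_{\kappa_2})\}\\&\quad+\Lambda_\ell\{T_3(\hat u^{(1)}_{\kappa_3},\hat u^{(2)}_{\kappa_3},\hat u^{(3)}_{\kappa_3})-T_3(u_{\kappa_3},u_{\kappa_3},u_{\kappa_3})\}+O(\kappa_2^{-2s})+o(n^{-\alpha}).\end{aligned}\tag{5.4}$$

*The linear term.* By Lemma 5(a), this is $\sum_I\ell_I\mathbb G[WRw_I(X)]+O(\tau\varepsilon)$. Write $WR=\psi(X)U+G$. By Lemma 1, $\mathbf E(|G|^k|X)\le k!(C\varepsilon)^k$. Therefore $\max_I|\mathbb G[Gw_I(X)]|=O_p(\tau\varepsilon)$.

Lemmas 1 and 2(c) give $|q_1-JD_I|\le C\varepsilon$ on $I$. So (F4) implies

$$\big|w_I(x)-1\{x^1\in I\}/D_I\big|\le C+CJ\varepsilon1\{x^1\in I\}.$$

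By (5.2), replacing $w_I$ with $1\{x^1\in I\}/D_I$ costs $O_p[(\log n/n)^{1/2}+\tau\varepsilon]$. In view of (5.1), the linear term is

$$\sum_I\frac{\ell_I}{ND_I}\sum_{i\in S_1}1\{X_i^1\in I\}\psi(X_i)U_i+o_p(n^{-\alpha}).\tag{5.5}$$

*A bound for bilinear forms.* Let $r\ne r'$. Suppose that the bilinear forms $\Gamma_\ell$ and the number $A$ do not depend on $S_r$ or $S_{r'}$, and that $|\Gamma_\ell(v,v')|\le A|vv'|_1$. Write

$$\Gamma_\ell(\hat u^{(r)},\hat u^{(r')})=\Gamma_\ell(z^{(r)},\hat u^{(r')})+\Gamma_\ell(v^{(r)},z^{(r')})+\Gamma_\ell(v^{(r)},v^{(r')}).$$

Apply Lemma 5(c) to the first term with $A_2=A|\hat u^{(r')}|_2$ and $A_1=A|\hat u^{(r')}|_\infty$. Apply it to the second term with $A_1=A_2=CA\|v^{(r)}\|_\infty$. Use Lemma 5(a) for the third term. With Lemma 5(b), this gives

$$\Gamma_\ell(\hat u^{(r)},\hat u^{(r')})-\Gamma_\ell(u_\kappa,u_\kappa)=A\cdot O_p\big\{(\gamma_\kappa t/n)^{1/2}+\gamma_\kappa(\log n)^2/n+\tau\varepsilon\big\}.\tag{5.6}$$

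*The quadratic term.* By (F2), $\Gamma_\ell=\Lambda_\ell T_2$ satisfies the hypothesis of (5.6) with $A=C$. Since $\gamma_{\kappa_2}\asymp\kappa_2/n$, the quadratic term in (5.4) is $O_p[(\kappa_2t)^{1/2}/n]+o_p(n^{-\alpha})$.

*The cubic term.* Let $\kappa=\kappa_3$. By (F2) and Hölder's inequality,

$$|\Lambda_\ell T_3(v,v',v'')|\le C|v|_p\,|v'v''|_{p'}\qquad\text{for }(p,p')=(1,\infty),\ (2,2),\ (\infty,1).$$

Split the first argument as $\hat u^{(1)}=z^{(1)}+v^{(1)}$. The first two cases and Lemma 5(b) and (c) give

$$\Lambda_\ell T_3(z^{(1)},\hat u^{(2)},\hat u^{(3)})=O_p\{\gamma_\kappa(\log n/n)^{1/2}+\gamma_\kappa^2(\log n)^3/n\}.$$

The third case shows that (5.6) applies to $\Gamma_\ell=\Lambda_\ell T_3(v^{(1)},\cdot,\cdot)$, with $A=C\|v^{(1)}\|_\infty=O_p(\varepsilon)$. Finally, $\Lambda_\ell T_3(v^{(1)}-u_\kappa,u_\kappa,u_\kappa)=O_p(\tau\varepsilon^2)$. By (5.1), the cubic term in (5.4) is $o_p(n^{-\alpha})$.

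Now average over the six relabelings. The leading terms in (5.5) average to the full-sample term in (3.1). Hence

$$\max_{\ell\in\mathcal L}\Big|\sum_I\ell_I\xi_I\Big|=O_p\{\kappa_2^{-2s}+(\kappa_2t)^{1/2}/n\}+o_p(n^{-\alpha}).$$

This proves both parts. $\square$

### 5.2. Theorems 2 and 3

For $h\le1/2$, the matrices $M_x$ are uniformly positive definite. So $L_h$ is bounded by $C/h$, vanishes for $|v-x|>h$, and is Lipschitz in each argument with constant $C/h^2$. It reproduces polynomials of degree $\nu$. It follows that $\|b_n\|_\infty\le Cr_n$ and $\int L_h(x,v)^2dv\asymp1/h$, so that $V_n(x)\asymp r_n^2$.

**Lemma 6.** *Put $\ell_I(x)=\int_IL_h(x,v)\,dv$. Then $\sum_I|\ell_I(x)|\le C$ and, uniformly over $x\in[0,1]$,*

$$\hat m_1(x)-m_1(x)=b_n(x)+Z_n(x)+\sum_I\ell_I(x)\xi_I+o_p(r_n).$$

*Proof.* The first claim follows from the bounds on $L_h$. Let $P$ denote averaging in $v$ over the $J$ bins, and insert (3.1) into the definition of $\hat m_1$. The deterministic part differs from $m_1(x)+b_n(x)$ by

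$$\int L_h(Pm_1-m_1)\,dv=\int(L_h-PL_h)(Pm_1-m_1)\,dv=O(\tau^2/h).$$

This is $o(r_n)$ because $\beta>1$.

The stochastic part differs from $Z_n(x)$ by $n^{-1}\sum_i\phi(x,X_i^1)\psi(X_i)U_i$, where

$$\phi(x,v)=\frac{\ell_I(x)}{D_I}-\frac{L_h(x,v)}{D(x)}\qquad\text{for }v\in I.$$

The function $D$ is Lipschitz and bounded away from zero. Hence, for large $n$,

$$|\phi(x,v)|\le Ch^{-1}(\tau/h+h)1\{|v-x|\le2h\},$$

and $\phi$ is Lipschitz in $x$ with constant $C/h^2$. Apply (5.2) on a grid of mesh $n^{-3}$ in $x$. The difference is uniformly $O_p[(\tau/h+h)r_n(\log n)^{1/2}]$. This is $o_p(r_n)$, because $\tau/h+h$ decays polynomially when $\beta>1$. $\square$

**Proof of Theorem 2.** Since $\sigma=s_*$, we have $n^{-\alpha}=r_n$. Under A6(ii), $(\kappa_2\log n)^{1/2}/n\asymp r_n(\log n)^{-1/2}$. Also $\kappa_2^{-2s}=o(r_n)$, because $s>\sigma$. Theorem 1(a) and Lemma 6 now give the expansion in (a). The same grid argument gives $\|Z_n\|_\infty=O_p[r_n(\log n)^{1/2}]$, which completes (a).

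The variable $Z_n(x)$ is a sum of i.i.d. centered terms with Lyapunov ratio $O[(nh)^{-1/2}]$. The Berry–Esseen theorem and (a) give (b).

In (c), $m_1$ also satisfies A3(iii), so (a) applies to both estimators. The covariance of their leading terms is $O(1/n)=o(r_n^2)$, because $(X^1,X^j)$ has a bounded density. Lyapunov's theorem, applied to linear combinations, gives (c). $\square$

**Proof of Theorem 3.** Here $\kappa_2^{-2s}\asymp\kappa_2^{1/2}/n\asymp n^{-\alpha}=n^{-4s/(4s+1)}$, and $r_n\le n^{-\alpha}$. Combine Theorem 1(b) with Lemma 6. $\square$

### 5.3. Theorem 4

We construct a random rough component whose value has the same distribution at every point. On average, it then has exactly the same effect as a change in the smooth component.

Put $Q=F''/F'$, and choose $t_0\in(-B,B)$ with $Q'(t_0)\ne0$. Let $\eta_0(v)=t_0+c_0\cos[2\pi(v-x)]$. As $c_0\to0$,

$$a:=Q[\eta_0(x)]-\int_0^1Q[\eta_0(v)]\,dv=c_0Q'(t_0)+o(c_0).$$

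Fix $c_0>0$ so small that $a\ne0$, $\|\eta_0\|_\infty<B$, and $\eta_0-t_0$ and its first $\lceil\beta\rceil$ derivatives are bounded by $B/2$.

For a constant $\lambda\ge1$, put $M=\lceil\lambda n^{2/(4s+1)}\rceil$ and $\delta=(B/\pi)M^{-s}$. Let $\Theta=(\Theta_0,\dots,\Theta_M)$ consist of independent uniform angles. As $z$ crosses $[(k-1)/M,k/M]$, let $\theta(z)$ move at constant speed from $\Theta_{k-1}$ to $\Theta_k$ along the shorter arc. By rotation invariance, $\theta(z)$ is uniform on the circle for every $z$. Moreover,

$$\delta|\cos\theta(z)-\cos\theta(z')|\le\delta\min(2,\pi M|z-z'|)\le B|z-z'|^s.$$

Let $X$ be uniform and $Y\in\{y_-,y_+\}$. Let $\mathbf P_\Theta$ be the law of the sample when $\eta=\eta_0(x^1)+\delta\cos\theta(x^2)$, and let $\bar{\mathbf P}$ be its average over $\Theta$. Let $\mathbf P_*$ be the law when $\eta=\eta_*(x^1)$, where

$$F[\eta_*(v)]=\frac1{2\pi}\int_0^{2\pi}F[\eta_0(v)+\delta\cos\vartheta]\,d\vartheta.\tag{5.7}$$

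As $n\to\infty$, $\eta_*\to\eta_0$ uniformly, together with its first $\lceil\beta\rceil$ derivatives. Center the components and absorb the constants into $\mu$. Then all these models belong to $\mathcal Q(\beta,s)$ for large $n$.

Taylor's theorem gives $\eta_*=\eta_0+\delta^2Q(\eta_0)/4+O(\delta^3)$ uniformly. So $m_1$ is the same under every $\mathbf P_\Theta$, and under $\mathbf P_*$ its value at $x$ is shifted by

$$\tfrac14a\delta^2[1+o(1)],\qquad\text{where}\quad\delta^2\sim(B/\pi)^2\lambda^{-2s}n^{-4s/(4s+1)}.\tag{5.8}$$

**Lemma 7.** *The total variation distance between $\bar{\mathbf P}$ and $\mathbf P_*$ is at most $C\lambda^{-2s-1/2}$, where $C$ does not depend on $\lambda$.*

*Proof.* Let $p_\Theta$ and $p_*$ be the conditional probabilities of $Y=y_+$ given $X$. They are bounded away from 0 and 1, and $|p_\Theta-p_*|\le C\delta$. By (5.7), $\mathbf E_\Theta p_\Theta=p_*$ at every point. If $\Theta'$ is an independent copy of $\Theta$, then

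$$1+\chi^2(\bar{\mathbf P},\mathbf P_*)=\mathbf E(1+H)^n\le\mathbf Ee^{nH},\qquad H=\int\frac{(p_\Theta-p_*)(p_{\Theta'}-p_*)}{p_*(1-p_*)}.$$

The inequality uses $1+H\ge0$, which holds because $1+H$ is the expectation of a product of two likelihood ratios.

Write $H=\sum_{k=1}^MH_k$, where $H_k$ is the integral over the strip $(k-1)/M\le x^2<k/M$. Then $\mathbf EH_k=0$ and $|H_k|\le C\delta^2/M$. The $H_k$ with even $k$ are independent, and so are those with odd $k$. The Cauchy–Schwarz inequality and Hoeffding's lemma give

$$\mathbf Ee^{nH}\le\exp(Cn^2\delta^4/M)\le\exp(C\lambda^{-4s-1}).$$

The total variation distance is at most $\frac12(\chi^2)^{1/2}$, which proves the lemma. $\square$

**Proof of Theorem 4.** (a) Fix $\lambda$ so that the distance in Lemma 7 is at most $1/2$. Under $\mathbf P_*$ or under $\bar{\mathbf P}$, any estimator then errs by at least half the shift (5.8) with probability at least $1/4$. This gives the bound with $n^{-4s/(4s+1)}$.

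For the bound with $r_n$, compare $\eta=0$ with $\eta=c'h^\beta\varphi[(x^1-x)/h]$, where $\varphi$ is smooth, vanishes outside $[-1,1]$, and has $\varphi(0)=1$. For small $c'$ both models belong to $\mathcal Q(\beta,s)$. Their Kullback–Leibler divergence is $O(c'^2nh^{2\beta+1})=O(c'^2)$, and their values of $m_1(x)$ differ by $c'h^\beta[1+O(h)]$. The same two-point argument applies.

(b) The classes grow as $s$ decreases, so it suffices to take $s=s_*$. Then $n^{-4s/(4s+1)}=r_n$. Suppose that $\hat m$ satisfies (3.2). The center $c_n=m_1(x)+b_n(x)$ is the same under every $\mathbf P_\Theta$. Therefore

$$\bar{\mathbf P}(\hat m\le c_n)\to\tfrac12.$$

Under $\mathbf P_*$, the bias $b_n(x)$ changes by $o(h^\beta)=o(r_n)$, because $\eta_*\to\eta_0$ with $\lceil\beta\rceil$ derivatives. By (5.8), the center under $\mathbf P_*$ differs from $c_n$ by at least $c\lambda^{-2s}r_n$ for large $n$. Since $V_n(x)\le Cr_n^2$, (3.2) implies

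$$\liminf_{n\to\infty}\big|\mathbf P_*(\hat m\le c_n)-\tfrac12\big|\ge c\lambda^{-2s},$$

where $c$ does not depend on $\lambda$. Lemma 7 now gives $c\lambda^{-2s}\le C\lambda^{-2s-1/2}$ for every $\lambda\ge1$. This is false for large $\lambda$. $\square$

## References

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* **50**.

Birgé, L. and Massart, P. (1995). Estimation of integral functionals of a density. *Ann. Statist.* **23**.

Bonvini, M. and Kennedy, E. H. (2022). Fast convergence rates for dose-response estimation. arXiv:2207.11825.

Fan, J., Heckman, N. E. and Wand, M. P. (1995). Local polynomial kernel regression for generalized linear models and quasi-likelihood functions. *J. Amer. Statist. Assoc.* **90**.

Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.

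Gail, M. H., Wieand, S. and Piantadosi, S. (1984). Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. *Biometrika* **71**.

Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. *Ann. Statist.* **49**.

Horowitz, J. L., Klemelä, J. and Mammen, E. (2006). Optimal estimation in additive regression models. *Bernoulli* **12**.

Horowitz, J. L. and Mammen, E. (2004). Nonparametric estimation of an additive model with a link function. *Ann. Statist.* **32**.

Horowitz, J. L. and Mammen, E. (2011). Oracle-efficient nonparametric estimation of an additive model with an unknown link function. *Econometric Theory* **27**.

Jirak, M., Meister, A. and Rohde, A. (2026). Asymptotic equivalence for nonparametric additive regression. arXiv:2602.10274.

Kennedy, E. H., Balakrishnan, S., Robins, J. M. and Wasserman, L. (2024). Minimax rates for heterogeneous causal effect estimation. *Ann. Statist.* **52**.

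Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a density using Haar wavelets. *Ann. Statist.* **24**.

Kim, D. and Choi, C. (2026). Simultaneous inference for additive regression. arXiv:2610.41442.

Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

Liu, R., Yang, L. and Härdle, W. K. (2013). Oracally efficient two-step estimation of generalized additive model. *J. Amer. Statist. Assoc.* **108**.

Mammen, E., Linton, O. and Nielsen, J. P. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Ann. Statist.* **27**.

Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

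Tchetgen, E., Li, L., Robins, J. and van der Vaart, A. (2008). Minimax estimation of the integral of a power of a density. *Statist. Probab. Lett.* **78**.

van de Geer, S. and Muro, A. (2015). The additive model with different smoothness for the components. arXiv:1405.6584.

Wahl, M. (2014). A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088.

Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. *Ann. Statist.* **36**.

Yu, K., Park, B. U. and Mammen, E. (2008). Smooth backfitting in generalized additive models. *Ann. Statist.* **36**.
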